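\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\title{Torsion points on irreducible theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for every $n\geq 2$, an irreducible theta divisor can contain all but an exponentially small proportion of the $n$-torsion points. In dimension $g$ the proportion missed is of order $(1-n^{-2})^{g/2}$, and we prove that this order is optimal among abelian varieties that share a $\ZZ_2^k$-covering with a product of elliptic curves, for any fixed $k\geq 2$.
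\end{abstract}
\maketitle

\section{Introduction}
A principal polarisation on a complex abelian variety $A$ of dimension $g$ is represented by an effective divisor, which is unique up to translation. Any such divisor $\Theta$ will be called a {\it theta divisor}. It is irreducible precisely when $A$ is not a polarised product. For $n\geq 2$ we write
$$
\rho_n(\Theta)=\frac{\#\,(A[n]\setminus\Theta)}{n^{2g}}
$$
for the proportion of $n$-torsion points that it misses. If $\Theta$ is symmetric, then $4^g\rho_2(\Theta)$ is the number of non-vanishing theta constants of $A$.

Lower bounds for $\rho_n$ were given by Marcucci and Pirola \cite{MP} and by Auffarth, Pirola and Salvati Manni \cite{APS}. The sharp one is
\begin{equation}\label{eq:pareschi}
\rho_n(\Theta)\geq (1-n^{-2})^g,
\end{equation}
due to Pareschi and Salvati Manni for $n=2$ (see \cite{PS}) and to Pareschi in general (see \cite{P}). Equality occurs only on products of elliptic curves.

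This leaves the problem of estimating the number of torsion points on an {\it irreducible} theta divisor, which is raised for $n=2$ in \cite[\S 4.5]{PS}. The guess made there is that hyperelliptic Jacobians are extremal. They have $\binom{2g+1}{g}$ non-vanishing theta constants, so $\rho_2$ would be at least of order $g^{-1/2}$, very far from \eqref{eq:pareschi}. The other examples discussed in \cite{PS} agree with the guess: Varley's fourfold \cite{V} attains the hyperelliptic value, and its analogues of higher dimension, studied by Beauville \cite{B}, have fewer vanishing theta constants than hyperelliptic Jacobians.

We show that the exponential decay in \eqref{eq:pareschi} persists for irreducible theta divisors, and that it does so for every $n$. Let us say that $A$ is {\it $k$-adjacent} to a product of elliptic curves if there are isogenies
$$
A\longleftarrow B\longrightarrow E_1\times\dots\times E_g,
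$$
both with kernel $\ZZ_2^k=(\ZZ/2\ZZ)^k$, such that the principal polarisation of $A$ and the product principal polarisation have the same pullback to $B$. Theorems \ref{thm:star}, \ref{thm:sym} and \ref{thm:lower} give the following.

\begin{thm}\label{thm:main}
Let $g\geq 2$.
\begin{enumerate}
\item For every $n\geq 2$ there is an irreducible theta divisor $\Theta$ on an abelian variety of dimension $g$, $2$-adjacent to a product of elliptic curves, such that
$$\rho_n(\Theta)\leq \tfrac73\,(1-n^{-2})^{g/2}.$$
\item There is an irreducible symmetric theta divisor $\Theta$ on an abelian variety of dimension $g$ such that, for all $n\geq 2$ simultaneously,
$$\rho_n(\Theta)\leq 2g^{3/2}(1-n^{-2})^{g/2}.$$
\item Every irreducible theta divisor $\Theta$ on an abelian variety $k$-adjacent to a product of $g$ elliptic curves satisfies, for all $n\geq 2$,
$$\rho_n(\Theta)\geq 4^{-k}(1-n^{-2})^{g/2}.$$
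\end{enumerate}
\end{thm}

Combining (1) with \eqref{eq:pareschi}, we obtain an estimate which is uniform in both parameters.

\begin{cor}\label{cor:main}
For $g,n\geq 2$, let $\rho(g,n)$ be the minimum of $\rho_n(\Theta)$ over all irreducible theta divisors on abelian varieties of dimension $g$. Then
$$
(1-n^{-2})^{g}\leq\rho(g,n)\leq \tfrac73\,(1-n^{-2})^{g/2}.
$$
In particular, along any sequence of pairs $(g,n)$, we have $\rho(g,n)\to 0$ if and only if $g/n^2\to\infty$.
\end{cor}

The varieties in (2) have $(2\sqrt3)^{g+O(\log g)}$ non-vanishing theta constants, so the guess of \cite{PS} fails by an exponential factor. Forbidding abelian subvarieties of small dimension does not repair it (see Theorem \ref{thm:blocks}). We stress that the exponent $g/2$ is proved to be optimal only in the setting of (3), with $k=o(g)$. For arbitrary irreducible theta divisors we determine the exponent up to the factor $2$ in Corollary \ref{cor:main}.

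The examples are obtained by gluing abelian varieties along points of order two, so that the theta function becomes a short sum of products. This kind of gluing is well known. It was used by Debarre \cite{D} to construct theta divisors with large singular locus, and by Auffarth and Codogni \cite{AC} to construct Gauss maps with positive-dimensional fibres. Here we choose the gluing in such a way that, at almost every torsion point, each of the products has a vanishing factor. For (2) this is achieved with the binary simplex codes. The exponent in (3) comes from the averaging argument behind Plotkin's bound in coding theory.

Section 2 collects the facts on theta functions that we need. In Section 3 we describe the gluing and bound $\rho_n$ in terms of the pieces. Section 4 contains the examples, and Section 5 the lower bound.

\section{Preliminaries}
Our general reference is \cite{BL}. We write $\ee(t)=\exp(2\pi i t)$ and
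$$\gamma_n=1-n^{-2}.$$
A matrix $\Omega$ in the Siegel upper half space of degree $g$ defines a principally polarised abelian variety $A_\Omega=\CC^g/(\Omega\ZZ^g+\ZZ^g)$. For $\alpha,\beta\in\RR^g$ we set
$$
\theta[\alpha,\beta](z,\Omega)=\sum_{y\in\ZZ^g+\alpha}\ee\big(\tfrac12\,y^t\Omega y+y^t(z+\beta)\big).
$$
The zeros of this function form a theta divisor $\Theta_{\alpha,\beta}$ on $A_\Omega$, which is symmetric if $\alpha,\beta\in\frac12\ZZ^g$. For real vectors $a,b$, the point $\Omega a+b$ lies on $\Theta_{\alpha,\beta}$ if and only if $\theta[\alpha+a,\beta+b](0,\Omega)=0$. Hence the number
$$
\rho_n(\Omega;\alpha,\beta):=\rho_n(\Theta_{\alpha,\beta})
$$
is the proportion of pairs $(a,b)\in(\frac1n\ZZ/\ZZ)^{2g}$ with $\theta[\alpha+a,\beta+b](0,\Omega)\neq0$. It depends only on $\alpha$ and $\beta$ modulo $\frac1n\ZZ^g$.

We use two known values. On an elliptic curve $\Theta_{1/2,1/2}$ is the origin, so
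\begin{equation}\label{eq:ell}
\rho_n(\tau;\tfrac12,\tfrac12)=\gamma_n.
\end{equation}
The Jacobian of a hyperelliptic curve of genus $d$ has exactly $\binom{2d+1}{d}$ non-vanishing theta constants \cite[Chapter IIIa, \S6]{M}, and the same holds for $d=1$. Thus $\rho_2(\Omega;0,0)=h_d$ for its period matrix $\Omega$, where
\begin{equation}\label{eq:hyp}
h_d=4^{-d}\binom{2d+1}{d},\qquad \frac1{\sqrt{d+1}}\leq h_d\leq\frac{2}{\sqrt{\pi(d+1)}}.
\end{equation}
The inequalities are the usual estimates for $\binom{2d+2}{d+1}=2\binom{2d+1}{d}$.

The next fact is classical (compare \cite{MP}).

\begin{lem}\label{lem:coset}
Let $F\subset A[2]$ be a maximal isotropic subgroup for the Weil pairing. Then no translate of $F$ is contained in a theta divisor of $A$.
\end{lem}
\begin{proof}
We can choose a period matrix $\Omega$ for which $F=\frac12\ZZ^g/\ZZ^g$, and it is enough to treat $\Theta_{0,0}$. For $b\in\frac12\ZZ^g$ we have
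$$
\theta[0,0](z+b,\Omega)=\sum_{\epsilon\in\{0,1\}^g}\ee(\epsilon^tb)\,\theta[\epsilon/2,0](2z,4\Omega).
$$
If the left hand side vanishes for all $b$, then all $\theta[\epsilon/2,0](2z,4\Omega)$ vanish, by independence of characters. These functions form a basis of the theta functions of order two on $A_{2\Omega}$. This is a contradiction, because the square of an ample line bundle on an abelian variety is base point free.
\end{proof}

We also need a form of the standard bound for the minimum weight of a Reed--Muller code.

\begin{lem}\label{lem:RM}
Let $P=P_1\times\dots\times P_g$, where $1\leq\#P_i\leq4$. Let $f:P\to\FF_2$ be a non-zero function that is a sum of functions, each depending on at most $k$ coordinates. Then $f$ is non-zero at no fewer than $4^{-k}\#P$ points.
\end{lem}
\begin{proof}
We use induction on $k$. The claim is clear if $f$ is constant, and in particular if $k=0$. Otherwise, after renumbering, there are $a,b\in P_1$ such that $f'=f(a,\cdot)-f(b,\cdot)$ is not identically zero. The function $f'$ is a sum of functions of at most $k-1$ coordinates, so it is non-zero on a proportion at least $4^{1-k}$ of $P_2\times\dots\times P_g$. Over each of these points there are at most four points of $P$, and $f$ is non-zero at one of them.
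\end{proof}

\section{Gluing along points of order two}
\subsection{The construction}
Fix integers $r,m\geq1$. A {\it gluing datum} consists of
\begin{itemize}
\item period matrices $T_1,\dots,T_r,\Omega_1,\dots,\Omega_m$, called {\it blocks}, whose sizes add up to $g$;
\item non-zero linear forms $\ell_1,\dots,\ell_m$ in variables $u_1,\dots,u_r$, with coefficients in $\{0,1\}$.
\end{itemize}
We set
$$
\Omega'=\diag(T_1,\dots,T_r,\Omega_1,\dots,\Omega_m),\qquad \Omega=\Omega'+\tfrac12M,
$$
where $M$ is the following symmetric matrix. Whenever $u_j$ occurs in $\ell_i$, the two entries of $M$ indexed by the first coordinate of $T_j$ and the first coordinate of $\Omega_i$ are equal to $1$, and we say that these two blocks are {\it joined}. All other entries are $0$. Since $\im\Omega=\im\Omega'$, the matrix $\Omega$ is again a period matrix.

We call the datum {\it admissible} if the $r+m$ abelian varieties defined by the blocks are simple and pairwise non-isogenous, and one of the forms is $u_1+\dots+u_r$. The last condition makes the graph of joined blocks connected.

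\begin{prop}\label{prop:irr}
For an admissible datum the following hold.
\begin{enumerate}
\item Every non-zero abelian subvariety of $A_\Omega$ has dimension at least the size of the smallest block.
\item The theta divisors of $A_\Omega$ are irreducible.
\item If all blocks have size one, then $A_\Omega$ is $k$-adjacent to a product of elliptic curves, where $k$ is the rank of $M$ modulo $2$. Moreover $2\leq k\leq 2r$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda=\Omega\ZZ^g+\ZZ^g$ and $\Lambda'=\Omega'\ZZ^g+\ZZ^g$. Then $2\Lambda\subset\Lambda'$ and $2\Lambda'\subset\Lambda$, so the abelian subvarieties of $A_\Omega$ and those of $A_{\Omega'}$ have the same tangent spaces in $\CC^g$. The variety $A_{\Omega'}$ is a product of simple, pairwise non-isogenous factors. These tangent spaces are therefore the coordinate subspaces $V_J$, where $J$ is a set of blocks. This proves (1).

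Suppose that a theta divisor of $A_\Omega$ is reducible. By the decomposition theorem \cite[Theorem 4.3.1]{BL}, $A_\Omega$ is then a product of two non-zero abelian subvarieties. Thus
$$\Lambda=(\Lambda\cap V_J)\oplus(\Lambda\cap V_{J^c})$$
for some $J$ such that $J$ and $J^c$ are non-empty. By connectedness, some block in $J$ is joined to a block in $J^c$. Consider the column of $\Omega$ indexed by the first coordinate of the former. Its projection to $V_{J^c}$ lies in $\Lambda$, and it is a real vector with an entry equal to $\frac12$. Since $\Lambda\cap\RR^g=\ZZ^g$, we get a contradiction, and (2) follows.

For (3), the two polarisations are given by the same Hermitian form, whose matrix is $(\im\Omega)^{-1}$. A vector $\Omega p+q\in\Lambda$ belongs to $\Lambda'$ if and only if $Mp\equiv0\bmod2$, and the same holds with the two lattices exchanged. Hence we can take $B=\CC^g/(\Lambda\cap\Lambda')$. The matrix $M$ is alternating and non-zero modulo $2$, and its non-zero entries lie in the union of $r$ rows and $r$ columns. This gives the bounds on $k$.
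\end{proof}

\subsection{Counting torsion points}
Put $T=\diag(T_1,\dots,T_r)$ and let $d_0$ be its size. We split vectors of length $g$ as $a=(a_0,a_1,\dots,a_m)$, according to $T,\Omega_1,\dots,\Omega_m$. In each of the last $m$ components, $e_1$ stands for the first basis vector.

\begin{prop}\label{prop:count}
Let $\alpha,\beta\in\RR^g$ with $\alpha_0=\beta_0=0$. For every gluing datum and every $n\geq2$,
\begin{equation}\label{eq:count}
\rho_n(\Omega;\alpha,\beta)\leq\sum_{u\in\{0,1\}^r}\ \prod_{i=1}^m\rho_n\Big(\Omega_i;\alpha_i,\beta_i+\frac{\ell_i(u)}{2n}e_1\Big).
\end{equation}
\end{prop}
\begin{proof}
For $x\in\RR^{d_0}$, let $\bar x\in\RR^r$ consist of the first coordinates of $x$ in the blocks $T_1,\dots,T_r$. If $y=(x,y_1,\dots,y_m)$, then
$$
\tfrac12y^t\Omega y=\tfrac12x^tTx+\sum_{i=1}^m\Big(\tfrac12y_i^t\Omega_iy_i+\tfrac12\ell_i(\bar x)\,y_i^te_1\Big).
$$
Let $a,b\in\frac1n\ZZ^g$. Summing first over $y_1,\dots,y_m$, we find that $\theta[\alpha+a,\beta+b](0,\Omega)$ equals
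\begin{equation}\label{eq:expansion}
\sum_{x\in\ZZ^{d_0}+a_0}\ee\big(\tfrac12x^tTx+x^tb_0\big)\prod_{i=1}^m\theta\big[\alpha_i+a_i,\ \beta_i+b_i+\tfrac12\ell_i(\bar x)e_1\big](0,\Omega_i).
\end{equation}
For $v\in\{0,\dots,2n-1\}^r$, let $S_v$ be the set of $(a,b)\in(\frac1n\ZZ/\ZZ)^{2g}$ such that $\bar a_0\equiv v/n \bmod\ZZ^r$ and
$$
\theta\Big[\alpha_i+a_i,\ \beta_i+b_i+\frac{\ell_i(v)}{2n}e_1\Big](0,\Omega_i)\neq0\qquad\text{for } i=1,\dots,m.
$$
If \eqref{eq:expansion} is non-zero, then its term is non-zero for some $x$. Whether a theta constant vanishes depends only on the characteristic modulo integers. Hence $(a,b)\in S_v$, where $v\equiv n\bar x\bmod 2n$.

The conditions that define $S_v$ involve disjoint sets of coordinates, so
$$
\frac{\#S_v}{n^{2g}}=n^{-r}\prod_{i=1}^m\rho_n\Big(\Omega_i;\alpha_i,\beta_i+\frac{\ell_i(v)}{2n}e_1\Big).
$$
The right hand side depends only on $v$ modulo $2$, and each class modulo $2$ contains $n^r$ vectors $v$. Summing over $v$ gives \eqref{eq:count}.
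\end{proof}

\section{Irreducible theta divisors with many torsion points}
In the first two subsections all the blocks have size one. We take them to be $\sqrt{-p_1},\dots,\sqrt{-p_g}$, for distinct primes $p_1,\dots,p_g$. The corresponding elliptic curves have complex multiplication by different fields, so they are pairwise non-isogenous.

\subsection{Points of a given order}
If $n$ is fixed and any translate is allowed, one variable $u_1$ suffices.

\begin{thm}\label{thm:star}
Let $g,n\geq2$. There is an irreducible theta divisor $\Theta$ on an abelian variety of dimension $g$, $2$-adjacent to a product of elliptic curves, with $\rho_n(\Theta)\leq\frac73\gamma_n^{g/2}$.
\end{thm}
\begin{proof}
Take $r=1$, $m=g-1$ and $\ell_i=u_1$ for all $i$. Irreducibility and adjacency follow from Proposition \ref{prop:irr}. Set $\alpha_0=\beta_0=0$ and, for $1\leq i\leq m$,
$$
\alpha_i=\tfrac12,\qquad \beta_i=\begin{cases}\frac12&\text{if $i$ is even,}\\[2pt] \frac12+\frac1{2n}&\text{if $i$ is odd.}\end{cases}
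$$
By \eqref{eq:ell}, the $i$-th factor in \eqref{eq:count} equals $\gamma_n$ when $i\equiv u_1\bmod2$. The other factors are at most $1$. Hence
$$
\rho_n(\Theta_{\alpha,\beta})\leq\gamma_n^{\lfloor m/2\rfloor}+\gamma_n^{\lceil m/2\rceil}.
$$
The right hand side is $2\gamma_n^{-1/2}\gamma_n^{g/2}$ for odd $g$ and $(1+\gamma_n^{-1})\gamma_n^{g/2}$ for even $g$. We conclude by using $\gamma_n\geq\frac34$.
\end{proof}

\subsection{Points of all orders}
To obtain a symmetric divisor that does not depend on $n$, we need linear forms of which nearly half vanish at each point of $\FF_2^r$. We get them by juxtaposing simplex codes.

\begin{lem}\label{lem:code}
Let $r\geq1$ and $2^r-1\leq m\leq2^{r+1}-1$. There is a list of $m$ non-zero linear forms on $\FF_2^r$, containing every non-zero form, such that at least $(m-r-2)/2$ members of the list vanish at any given point.
\end{lem}
\begin{proof}
We claim that every integer $q$ with $0\leq q\leq2^r$ is a sum of at most $r+1$ numbers of the form $2^j-1$, with $1\leq j\leq r$. This is clear for $r=1$ and for $q=2^r=(2^r-1)+1$. For $q\leq2^{r-1}$ it holds by induction on $r$. For $2^{r-1}<q<2^r$ we apply the induction hypothesis to $q-(2^{r-1}-1)$.

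Taking $q=m-(2^r-1)$, we can write $m=\sum_{\nu=1}^s(2^{j_\nu}-1)$, with $j_1=r$, $1\leq j_\nu\leq r$ and $s\leq r+2$. For each $\nu$ we put on the list all the non-zero forms in $u_1,\dots,u_{j_\nu}$. At any point at least $2^{j_\nu-1}-1$ of these vanish, which makes at least $(m-s)/2$ in total.
\end{proof}

\begin{thm}\label{thm:sym}
Let $g\geq2$. There is an irreducible symmetric theta divisor $\Theta$ on an abelian variety $A$ of dimension $g$ such that $\rho_n(\Theta)\leq2g^{3/2}\gamma_n^{g/2}$ for all $n\geq2$. The variety $A$ is $k$-adjacent to a product of elliptic curves, with $k\leq2\log_2g$.
\end{thm}
\begin{proof}
Let $r$ be the largest integer with $2^r+r-1\leq g$, and put $m=g-r$. Then $r\geq1$, $2^r\leq g$ and $2^r-1\leq m\leq2^{r+1}-1$. The forms of Lemma \ref{lem:code} give an admissible datum, to which Proposition \ref{prop:irr} applies.

Take $\alpha_0=\beta_0=0$ and $\alpha_i=\beta_i=\frac12$ for $i\geq1$, so that $\Theta=\Theta_{\alpha,\beta}$ is symmetric. The $i$-th factor in \eqref{eq:count} equals $\gamma_n$ whenever $\ell_i(u)$ is even. For each $u$ this happens for at least $(m-r-2)/2=g/2-r-1$ indices. Therefore
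$$
\rho_n(\Theta)\leq2^r\gamma_n^{g/2-r-1}\leq\tfrac43\big(\tfrac83\big)^r\gamma_n^{g/2}\leq\tfrac43\,g^{3/2}\gamma_n^{g/2},
$$
where the last step uses $\frac83<2^{3/2}$.
\end{proof}

\begin{rem}
As an example, take $r=2$ and repeat each of the three non-zero forms $21$ times, so that $g=65$. With the same characteristic, \eqref{eq:count} gives
$$\rho_2(\Theta)\leq(3/4)^{63}+3(3/4)^{21}<0.008,$$
whereas $h_{65}>0.12$ for a hyperelliptic Jacobian of this dimension.
\end{rem}

\subsection{Varieties without small abelian subvarieties}
Elliptic curves are not needed to go below the hyperelliptic value. A bounded number of large blocks is enough.

\begin{thm}\label{thm:blocks}
Let $t\geq1$ and $g\geq3t+2$. There is an irreducible symmetric theta divisor $\Theta$ on an abelian variety $A$ of dimension $g$ such that every non-zero abelian subvariety of $A$ has dimension at least $\lfloor g/(3t+2)\rfloor$ and
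$$
\rho_2(\Theta)\leq4\Big(\frac{4(3t+2)}{\pi g}\Big)^{t/2}.
$$
\end{thm}
\begin{proof}
Take $r=2$ and $m=3t$, and repeat each non-zero form $t$ times. Write $g$ as a sum of $3t+2$ integers $d\geq\lfloor g/(3t+2)\rfloor$, and take as blocks period matrices of hyperelliptic (or elliptic) curves of these genera. A very general hyperelliptic Jacobian is simple, and an isogeny class contains only countably many Jacobians. So we can make the datum admissible and apply Proposition \ref{prop:irr}.

Let $\Theta=\Theta_{0,0}$. For each $u\in\{0,1\}^2$ at least $t$ of the numbers $\ell_i(u)$ are even. The corresponding factors in \eqref{eq:count} are of the form $h_d$ with $d+1>g/(3t+2)$. The bound now follows from \eqref{eq:hyp}.
\end{proof}

For $t=2$ we obtain varieties with eight simple factors and $\rho_2=O(g^{-1})$, while $h_g\geq(g+1)^{-1/2}$.

\section{The lower bound}
In this section we show that the exponent $g/2$ cannot be improved by changing the elliptic curves, the gluing or the translate, as long as $k$ is small compared with $g$.

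\begin{thm}\label{thm:lower}
Let $\Theta$ be an irreducible theta divisor on an abelian variety $A$ of dimension $g\geq2$. If $A$ is $k$-adjacent to a product of elliptic curves, then $\rho_n(\Theta)\geq4^{-k}\gamma_n^{g/2}$ for all $n\geq2$.
\end{thm}

\subsection{The two lattices}
Let $A'=E_1\times\dots\times E_g$ be the product. The two isogenies identify the tangent spaces, so we can write
$$
A=V/\Lambda,\quad A'=V/\Lambda',\quad V=\bigoplus_{i=1}^gV_i,\quad\Lambda'=\bigoplus_{i=1}^g\Lambda_i,\quad E_i=V_i/\Lambda_i.
$$
Both polarisations are given by one Hermitian form $H$, for which the lines $V_i$ are orthogonal. Both lattices are self-dual for $\omega=\im H$. Put $\Lambda''=\Lambda\cap\Lambda'$. Replacing $B$ by $V/\Lambda''$ can only decrease $k$, so we may assume that
$$
K=\Lambda/\Lambda''\qquad\text{and}\qquad K'=\Lambda'/\Lambda''
$$
are isomorphic to $\ZZ_2^k$. Since $\Lambda\subset\frac12\Lambda'$, the projections to the $V_i$ induce homomorphisms
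$$\phi_i:K\to\tfrac12\Lambda_i/\Lambda_i=E_i[2],$$
whose kernels have trivial intersection. We fix a set $I$ of at most $k$ indices such that $\bigcap_{i\in I}\ker\phi_i=0$.

\begin{lem}\label{lem:lattice}
None of the $\phi_i$ is zero, and the projection $\Lambda''\to\bigoplus_{i\notin I}\Lambda_i$ is surjective.
\end{lem}
\begin{proof}
If $\phi_i=0$, the projection of $\Lambda$ to $V_i$ is contained in $\Lambda_i$. Then $\omega(\Lambda,\Lambda_i)\subset\ZZ$, and so $\Lambda_i\subset\Lambda$. It follows that $\Lambda=\Lambda_i\oplus(\Lambda\cap V_i^\perp)$, which contradicts the irreducibility of $\Theta$.

As $\Lambda$ is self-dual, $\omega$ induces an injection of $K'$ into $\Hom(K,\frac12\ZZ/\ZZ)$. It is an isomorphism, because the two groups have the same order. The annihilator in $K$ of the image of $\bigoplus_{i\in I}\Lambda_i$ is $\bigcap_{i\in I}\ker\phi_i=0$. Hence $\Lambda'=\Lambda''+\bigoplus_{i\in I}\Lambda_i$, which is the second claim.
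\end{proof}

\subsection{The two theta functions}
We now use canonical theta functions (see \cite[Chapters 2 and 3]{BL}). For $w\in V$ and a holomorphic function $f$ on $V$, set
$$
(U_wf)(z)=\exp\big(-\pi H(z,w)-\tfrac\pi2H(w,w)\big)f(z+w).
$$
Then $U_vU_w$ is a non-zero multiple of $U_{v+w}$, and
\begin{equation}\label{eq:comm}
U_vU_w=\ee(-\omega(v,w))\,U_wU_v.
\end{equation}
Let $\chi$ be the semicharacter of $\mathcal O_A(\Theta)$. The operators $\chi(\lambda)^{-1}U_\lambda$ define an action of $\Lambda$. Its space of invariants is spanned by one function $\vartheta$, whose zeros define $\Theta$.

Every unitary character of $\Lambda''$ extends to $\Lambda'$, so there is a semicharacter $\chi'$ of $\Lambda'$ that agrees with $\chi$ on $\Lambda''$. In the same way it determines a function
$$\vartheta'(z)=\prod_{i=1}^g\vartheta_i(z_i)$$
and a theta divisor $\Theta'$ on $A'$. Each $\vartheta_i$ has exactly one zero on $E_i$, which we call $o_i$.

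For $\xi\in E_i[2]$ choose a lift $\tilde\xi\in\frac12\Lambda_i$, with $\tilde0=0$, and put $\vartheta_{i,\xi}=U_{\tilde\xi}\vartheta_i$. By \eqref{eq:comm}, these four functions are eigenvectors for $\Lambda_i$ with distinct characters, and all of them are invariant under $2\Lambda_i$. Thus they are linearly independent sections of one line bundle $N_i$, of degree $4$, on $V_i/2\Lambda_i$.

\begin{lem}\label{lem:expand}
There are non-zero constants $c_x$ such that
\begin{equation}\label{eq:sum}
\vartheta(z)=\sum_{x\in K}c_x\prod_{i=1}^g\vartheta_{i,\phi_i(x)}(z_i).
\end{equation}
Moreover, $\vartheta'$ is a linear combination of $2^k$ functions $U_y\vartheta$ with $y\in\Lambda'$.
\end{lem}
\begin{proof}
The function $\vartheta'$ is invariant under $\Lambda''$. Hence the sum of the functions $\chi(x)^{-1}U_x\vartheta'$, taken over representatives $x$ of $K$, is invariant under $\Lambda$. By \eqref{eq:comm} and the self-duality of $\Lambda'$, its terms are eigenvectors for $\Lambda'$ with distinct characters. The sum is therefore non-zero, and so it is a non-zero multiple of $\vartheta$. Each $U_x\vartheta'$ is a non-zero multiple of $\prod_i\vartheta_{i,\phi_i(x)}$, which proves \eqref{eq:sum}. Exchanging the two lattices in the averaging argument gives the second statement.
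\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $z$ be uniformly distributed in the finite group $G=\frac1n\Lambda/2\Lambda'$. The zero sets of $\vartheta$ and of the $\vartheta_i$ are invariant under $2\Lambda'$, and $G$ surjects onto $A[n]$. In particular
$$\rho_n(\Theta)=\Pr[\vartheta(z)\neq0].$$
For $u\in K$, let $G_u$ be the set of $z\in G$ such that $nz\equiv u\bmod\Lambda''$. These sets are the cosets of $\frac1n\Lambda''/2\Lambda'$. If $z\in G_u$, the image of $z_i$ in $E_i$ belongs to the set
$$Q_i(u)=\{w\in E_i: nw=\phi_i(u)\},$$
which has $n^2$ elements. Let $s(u)$ be the number of indices $i$ with $o_i\in Q_i(u)$. Since $\phi_i\neq0$, the equation $\phi_i(u)=no_i$ holds for at most half of the elements $u\in K$. The mean value of $s$ is thus at most $g/2$, and by convexity
\begin{equation}\label{eq:jensen}
2^{-k}\sum_{u\in K}\gamma_n^{s(u)}\geq\gamma_n^{g/2}.
\end{equation}
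We distinguish two cases.

\medskip
\noindent{\it The case $n\geq3$.} Let $S\subset G$ be the set of points with $\vartheta_i(z_i)\neq0$ for all $i\notin I$. By Lemma \ref{lem:lattice}, if $z$ is uniformly distributed in $G_u$, then the image of $(z_i)_{i\notin I}$ is uniformly distributed in $\prod_{i\notin I}Q_i(u)$. Hence $S$ contains a proportion at least $\gamma_n^{s(u)}$ of $G_u$, and \eqref{eq:jensen} gives $\Pr[z\in S]\geq\gamma_n^{g/2}$.

The set $S$ is a union of cosets of the subgroup
$$\bigoplus_{i\in I}\tfrac2n\Lambda_i/2\Lambda_i\subset G.$$
Fix such a coset, together with lifts of its coordinates $z_i$ for $i\notin I$. By \eqref{eq:sum}, $\vartheta$ becomes a linear combination of the products $\prod_{i\in I}\vartheta_{i,\phi_i(x)}(z_i)$, for $x\in K$. These are linearly independent, by the choice of $I$, and the coefficient of $x=0$ is non-zero, by the definition of $S$. So we obtain a non-zero section of the exterior tensor product of the $N_i$, for $i\in I$.

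The coset is a grid in $\prod_{i\in I}V_i/2\Lambda_i$, with $n^2$ points in each direction, and a non-zero section of $N_i$ has at most four zeros. Fixing the variables one at a time, we see that $\vartheta$ is non-zero at no fewer than $(n^2-4)^{\#I}$ points of the grid. Consequently,
$$
\rho_n(\Theta)\geq(1-4n^{-2})^k\gamma_n^{g/2}\geq\big(\tfrac59\big)^k\gamma_n^{g/2}\geq4^{-k}\gamma_n^{g/2}.
$$

\medskip
\noindent{\it The case $n=2$.} Since $\Lambda'\subset\frac12\Lambda$, translations by elements of $\Lambda'$ preserve $G$. The second statement of Lemma \ref{lem:expand} then gives
\begin{equation}\label{eq:compare}
\Pr[\vartheta'(z)\neq0]\leq2^k\rho_2(\Theta).
\end{equation}
The image $C_u$ of $G_u$ in $A'$ is a translate of the subgroup $W=\frac12\Lambda''/\Lambda'$, which has index $2^k$ in $A'[2]$. The dual lattice of $\Lambda''$ is $\Lambda+\Lambda'$. So the orthogonal complement of $W$ for the Weil pairing is $(\Lambda+\Lambda')/\Lambda'$, and this is contained in $W$. Therefore $W$ contains a maximal isotropic subgroup, and $C_u\not\subset\Theta'$ by Lemma \ref{lem:coset}.

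The set $\prod_iQ_i(u)$ is an affine space over $\FF_2$, in which $C_u$ has codimension $k$. Its points outside $\Theta'$ form the product set
$$P=\prod_{i=1}^g\big(Q_i(u)\setminus\{o_i\}\big),\qquad \#P=4^g\gamma_2^{s(u)}.$$
The $\FF_2$-valued indicator function of $C_u$ is a product of $k$ affine functions, and each of them is a sum of functions of a single coordinate $z_i$. We have just seen that this indicator is not identically zero on $P$. By Lemma \ref{lem:RM}, we get $\#(C_u\cap P)\geq4^{-k}\#P$.

Since $\#C_u=2^{-k}4^g$, the function $\vartheta'$ is non-zero on a proportion at least $2^{-k}\gamma_2^{s(u)}$ of $G_u$. Now \eqref{eq:jensen} yields $\Pr[\vartheta'(z)\neq0]\geq2^{-k}\gamma_2^{g/2}$, and \eqref{eq:compare} finishes the proof.\qed

\begin{cor}\label{cor:constants}
The number $N$ of non-vanishing theta constants of the variety in Theorem \ref{thm:sym} satisfies
$$g^{-4}(2\sqrt3)^g\leq N\leq2g^{3/2}(2\sqrt3)^g.$$
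\end{cor}
\begin{proof}
We have $N=4^g\rho_2(\Theta)$ and $4^g\gamma_2^{g/2}=(2\sqrt3)^g$. Apply Theorems \ref{thm:sym} and \ref{thm:lower}, with $4^k\leq g^4$.
\end{proof}

\section{Final remarks}
We do not know whether there is a constant $c>0$ such that $\rho_n(\Theta)\geq c\,\gamma_n^{g/2}$ for all irreducible theta divisors. The proof of Theorem \ref{thm:lower} relies on the elliptic curves and does not extend to this generality. All our examples are non-simple, so they do not decide whether the hyperelliptic value is extremal among simple abelian varieties. We make no claim about Jacobians either.

\begin{rem}
By a theorem of Kempf (see \cite[Theorem 2.1]{PS}), for a symmetric theta divisor the number $4^g\rho_2(\Theta)$ is the rank of the multiplication map
$$\Sym^2H^0(A,\mathcal O_A(2\Theta))\longrightarrow H^0(A,\mathcal O_A(4\Theta)).$$
Hence the Kummer varieties of the examples in Corollary \ref{cor:constants} impose only $(2\sqrt3)^{g+O(\log g)}$ conditions on the space of quadrics of $\mathbb P^{2^g-1}$, which has dimension $2^{g-1}(2^g+1)$.
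\end{rem}

\end{document}
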